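# DP-coloring linear hypergraphs up to the shattering threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Zhang proved that a $q$-fold cover of an uncrowded hypergraph is colorable if its color-degrees satisfy $\sum_\ell D_\ell/q^\ell\le\log q-20\log\log q$. We replace $20\log\log q$ by a constant, and extend the theorem to all linear hypergraphs whose edges of size two have small codegree. This proves conjectures of Molloy and of Dhawan, Methuku and Vo, in the stronger setting of DP-coloring. We also prove the conjecture of Yu and Zhang that their criterion, with error term $O_r(\log\log q)$, holds for all linear hypergraphs without Berge triangles.

## 1. Introduction

Fix $r\ge1$. Hypergraphs are finite, and their edges have between $2$ and $r+1$ elements. A hypergraph is *linear* if two edges share at most one vertex. It is *uncrowded* if it has no Berge cycle of length 2, 3 or 4.

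A *system* is a hypergraph $H$ whose vertices, called *colors*, are partitioned into *lists* $X_v$ so that:

> **(S)** Every edge meets every list at most once. For every list $X_v$ and every color $y\notin X_v$, at most one edge contains $y$ and meets $X_v$.

In particular, $H$ is linear. The system is *$q$-fold* if all lists have size $q$. It is *colorable* if one can choose a color from each list without choosing all colors of an edge. We write $\Gamma$ for the graph of edges of size two, and $D_\ell$ for the maximum number of edges of size $\ell+1$ containing a color.

A DP-cover of a hypergraph $\mathcal G$ assigns disjoint lists to the vertices, and a family of pairwise disjoint forbidden colorings to each edge [4]. If $\mathcal G$ is linear, the forbidden colorings are the edges of a system. The least $q$ for which all $q$-fold covers are colorable is $\chi_{\rm DP}(\mathcal G)$. It is at least the list chromatic number $\chi_\ell(\mathcal G)$.

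### Previous results

**Uncrowded hypergraphs.** Yu and Zhang [17] proved that, for large $q$, a $q$-fold cover of an uncrowded hypergraph is colorable if
$$\sum_{\ell=1}^r D_\ell/q^\ell\le\log q-20\log\log q.\tag{1}$$
For $(r+1)$-uniform hypergraphs of maximum degree $\Delta$, this gives the bound
$$(1+o(1))\,(r\Delta/\log\Delta)^{1/r},\tag{2}$$
which matches the shattering threshold of random hypergraphs. Dhawan, Methuku and Vo [7] also proved (2) for list coloring. Both results improve a bound of Iliopoulos [9].

**Linear uniform hypergraphs, $r\ge2$.** Frieze and Mubayi [8] proved $\chi=O_r((\Delta/\log\Delta)^{1/r})$. The best known bound, from [7], exceeds (2) by the factor $\big(\frac{4r-1}{r-1}\big)^{1/r}$. The authors of [7] conjecture that (2) holds. This strengthens a 2019 conjecture of Molloy on 3-uniform hypergraphs of girth at least four. They note that even $\chi_\ell=o(\Delta^{1/r})$ was open. For fractional coloring, (2) is known when Berge 4-cycles are excluded [18].

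**Triangle-free hypergraphs.** Li and Postle [12] obtained the right order of magnitude for list coloring. Yu and Zhang [17, Conjecture 5.1] conjectured that (1), with some $C_r$ in place of 20, suffices for all linear hypergraphs without Berge triangles.

For graphs, the constant 1 in terms of maximum degree is due to Molloy [14], and to Bernshteyn [3] for DP-coloring. Cambie and Kang [5] conjectured it in terms of color-degree. In that setting Anderson, Bernshteyn and Dhawan [1] obtained the constant 4.

### New results

**Theorem 1.** There is a constant $C_r$ with the following property. Let $H$ be a $q$-fold system in which any two colors have at most $\sqrt q$ common neighbors in $\Gamma$. If
$$\sum_{\ell=1}^r D_\ell/q^\ell\le\log q-C_r,$$
then $H$ is colorable.

In a cover of an uncrowded hypergraph, two colors have at most one common neighbor in $\Gamma$. So Theorem 1 improves both the hypothesis and the error term of (1). It does not restrict the triangles or 4-cycles that use an edge of size at least three.

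The second theorem allows arbitrarily many 4-cycles in $\Gamma$ as well.

**Theorem 2.** Let $q$ be large in terms of $r$, and let $K\ge1$. Let $H$ be a $q$-fold system in which any two colors *lying in a common edge* have at most $K$ common neighbors in $\Gamma$. If every color $x$ satisfies
$$\lambda(x):=\sum_{e\ni x}q^{1-|e|}\le\log(q/K)-522(r+4)\log\log q,$$
then $H$ is colorable.

**Corollary 3.**

(a) For $r\ge2$ and large $\Delta$, every linear $(r+1)$-uniform hypergraph $\mathcal G$ of maximum degree at most $\Delta$ satisfies
$$\chi_{\rm DP}(\mathcal G)\le\left\lceil\left(\frac{r\Delta}{\log\Delta-\log\log\Delta-rC_r}\right)^{1/r}\right\rceil .$$
Thus the conjectures of Molloy and of Dhawan, Methuku and Vo stated above hold.

(b) Conjecture 5.1 of Yu and Zhang holds.

(c) A triangle-free DP-cover of a graph, with color-degrees at most $D$ and lists of size at least $(1+o(1))D/\log D$, is colorable. Thus the conjecture of Cambie and Kang holds.

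*Proof.* For (a), let $q$ be the stated bound. Then $\Gamma$ is empty, $D_r\le\Delta$, and $r\log q\ge\log\Delta-\log\log\Delta$. So Theorem 1 applies.

For (b), a common $\Gamma$-neighbor of two colors in an edge would give a Berge triangle. Apply Theorem 2 with $K=1$, using $\lambda(x)\le\sum_\ell D_\ell/q^\ell$. Part (c) is the case $r=K=1$. ∎

For example, every Steiner triple system on $n$ points has chromatic number at most $(1+o(1))\sqrt{n/\log n}$. The previous constant was $\sqrt7$ [7].

A recent preprint [19] obtains $\chi\le(1+o(1))\Delta/\log\Delta$ for graphs excluding a fixed 3-colorable subgraph. I have not seen its full text, and it may overlap with (c). Non-linear hypergraphs are not treated here.

### Method

Both proofs use the semi-random method of Kim [11] and Johansson [10].

For Theorem 1, the main observation is that linearity keeps the codegrees of newly created 2-edges small. Related uses of codegrees appear in [2, 6]. The degree bookkeeping follows [17].

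In Theorem 2 the degrees in $\Gamma$ are not concentrated. We give each color a random *lifetime*, bounded by a convex function of its weighted degree, so that fluctuations help on average. This use of convexity is adapted from the local Shearer bound of Martinsson and Steiner [13]. It works only when a certain polynomial has degree at most three. Section 5.1 arranges this for every $r$.

## 2. Tools

Throughout, $q$ is large and implied constants depend only on $r$. Put
$$L=\log q,\qquad J=\lceil L^2\rceil,\qquad G=L^{r+4},\qquad h=G^{-20},\qquad \zeta=G^{-30}.$$
An event holds *whp* if it fails with probability $\exp(-\Omega(L^2))$. For a function $w$ on colors, write $w(S)=\sum_{s\in S}w(s)$ and $w^S=\prod_{s\in S}w(s)$.

Let $X(x)$ be the list containing $x$. The *link* of $x$ is the union of the disjoint sets $e-x$ over edges $e\ni x$. By (S), a link meets each list at most once, and distinct colors of one list have disjoint links. We use these facts freely.

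Let $I$ be an independent set meeting each list at most once. Let $Y$ be a set of colors from the lists missed by $I$, such that no edge has one color in $Y$ and all others in $I$. The *residual system* has a list $X_v\cap Y$ for each $X_v$ missed by $I$, and an edge $e\setminus I$ for each edge $e\subseteq I\cup Y$. It satisfies (S), and each of its edges has a unique parent edge. If it is colorable, so is the original system.

We use the following form of the Local Lemma [15]. Suppose each bad event is mutually independent of all bad events outside a family that contains it and has total probability at most $1/4$. Then all bad events can be avoided.

Call two lists adjacent if an edge meets both. In our systems each list has $q^{O(1)}$ neighbors, so we obtain:

> **(LL)** Attach independent random data to the lists. Suppose each list has $q^{O(1)}$ requirements, each holding whp and determined by the data within bounded distance. Then some outcome meets all requirements.

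Consider independent trials $\xi_v\in X_v\cup\{\bot\}$, with $p(s)=\Pr(\xi_v=s)$ for $s\in X_v$. Let $A$ be the set of colors drawn. A function $Z(A)$ has *influences* $c_s$ if $|Z(A+s)-Z(A)|\le c_s$ whenever $A$ misses $X(s)$. The next four lemmas are of standard type; compare [16].

**Lemma 4.** Suppose $Z$ has influences $c_s$ with $\sum_s p(s)c_s^2\le\sigma^2$. Suppose also that always $Z(A+s)-Z(A)\le b$, where $b\ge0$. Then whp
$$Z\le \mathbb EZ+2\sigma\sqrt J+bJ.$$
In particular, we may take $b=0$ when $Z$ is decreasing.

*Proof.* Expose the trials in order. Given the past, the Doob increment at $v$ is $a(\xi_v)-\mathbb Ea(\xi_v)$, where $a(\bot)=0$, $|a(s)|\le c_s$ and $a(s)\le b$. Recall that $\exp y\le1+y+y^2$ for $y\le1$. So for $0<\gamma\le1/b$,
$$\exp\Big(\gamma\big(\mathbb E[Z\mid\text{exposed trials}]-\mathbb EZ\big)-\gamma^2\sum_{s\text{ in exposed lists}}p(s)a(s)^2\Big)$$
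is a supermartingale. Hence $Z\le\mathbb EZ+\gamma\sigma^2+J/\gamma$ with probability at least $1-\exp(-J)$. Take $\gamma=\min(1/b,\sqrt J/\sigma)$. ∎

A random set $R$ is *$p$-spread* if $\Pr(S\subseteq R)\le p^S$ for all $S$. The set $A$ is $p$-spread.

**Lemma 5.** Let $R$ be $p$-spread. Let the sets $S_k$ be nonempty and of size $O(1)$, with each color in $O(1)$ of them. For $0\le a_k\le b$, put
$$Z=\sum_k a_k\mathbf 1[S_k\subseteq R],\qquad \mu=\sum_k a_kp^{S_k}.$$
Then whp $Z=O(\mu+bJ)$. If the $S_k$ are disjoint, then $\mathbb E\exp(Z/b)\le\exp(2\mu/b)$.

*Proof.* We have $\exp(Z/b)\le\prod_k\big(1+2(a_k/b)\mathbf 1[S_k\subseteq R]\big)$. For disjoint sets, expand this product and take expectations. In general, split the family into $O(1)$ families of disjoint sets and use Markov's inequality. ∎

**Lemma 6.** Let $Z$ depend on $q^{O(1)}$ colors. Suppose that, whenever $A$ misses $X(s)$,
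$$|Z(A+s)-Z(A)|\le c_s(A):=c_{s,0}+\sum_{y\in A}c_{s,y},$$
with nonnegative coefficients. Suppose that for all $s$ and $y$,
$$\mathbb Ec_s(A)\le b,\qquad c_{s,y}\le b,\qquad \sum_sp(s)\,\mathbb Ec_s(A)\le\Sigma,\qquad\sum_sp(s)c_{s,y}\le\Sigma.$$
Then whp $Z\le\mathbb EZ+O\big(J^2(\sqrt{b\Sigma}+b)\big)$.

*Proof.* In the proof of Lemma 4 we now have $|a(s)|\le\tilde c_s:=c_s(A)+\mathbb Ec_s(A)$. By Lemma 5, there are $b'=O(bJ)$ and $\Sigma'=O(\Sigma J)$ such that whp $\max_s\tilde c_s\le b'$ and $\sum_sp(s)\tilde c_s\le\Sigma'$.

Stop the supermartingale just before the first trial for which some $|a(s)|>b'$. This decision depends only on the past. Whp the process is never stopped and $\sum_sp(s)a(s)^2\le b'\Sigma'$. Conclude as in Lemma 4, with $b'$ in place of $b$ and $\sigma^2=b'\Sigma'$. ∎

For influence vectors $c,c'$, put $\bar c_v=\sum_{s\in X_v}p(s)c_s$ and
$$\langle c,c'\rangle=\sum_sp(s)c_sc'_s+\sum_v\bar c_v\bar c'_v.$$

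**Lemma 7.** If $F,F'$ have influences $c,c'$, then $|\mathrm{Cov}(F,F')|\le\langle c,c'\rangle$. If $F_1,\dots,F_k$ take values in $[0,b]$ and have influences $c^1,\dots,c^k$, then
$$\Big|\mathbb E\prod_iF_i-\prod_i\mathbb EF_i\Big|\le b^{k-2}\sum_{i<j}\langle c^i,c^j\rangle.$$

*Proof.* The covariance is the sum of the expected products of corresponding Doob increments. Given the past, the product at $v$ has expectation $\sum paa'-(\sum pa)(\sum pa')$, with sums over $X_v$. This proves the first claim. The second follows by induction, because $F_2\cdots F_k$ has influences $b^{k-2}\sum_{j\ge2}c^j$. ∎

## 3. One round of coloring

Consider a system with positive weights $w$, numbers $\pi_v\in(0,1]$, and a probability distribution $\nu$ on each list. Put $p(x)=\pi_v\nu(x)$ for $x\in X_v$. Assume that for every color $x$,
$$w(x)\le\eta\le G^{-500},\qquad\sum_{e\ni x}w^{e-x}\le G,\qquad p(x)\le hw(x),\qquad\nu(x)\le G^{-100}.\tag{3}$$

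Activate each list $X_v$ independently with probability $\pi_v$. Each active list draws $J$ independent samples from $\nu$. Let $A$ be the set of first samples; it is distributed as in Section 2. The other samples are backups, which let us color every active list.

Order the lists. A color $x$ is *blocked* if, for some edge $e\ni x$, all colors of $e-x$ are samples of earlier lists. A list is *good* if its blocked colors have $\nu$-measure at most $\epsilon:=hG^3$. Each good active list picks its first unblocked sample, if it has one. Let $P$ be the set of picks. It is independent, since the last color of an edge inside $P$ would be blocked.

Call a nonempty set $S\subseteq P$ *exceptional* unless it consists of a single color of $A$. Call $x$ *spoiled* if $e-x$ is exceptional for some edge $e\ni x$. An unspoiled color with no neighbor in $A$ along a 2-edge completes no edge with $P$.

**Lemma 8.** For each list $X_v$ and all distinct colors $x,x'$, the following hold whp.

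(a) If $X_v$ is active, it meets $P$.

(b) The spoiled colors of $X_v$ have total weight $O(h^2G^4w(X_v)+\eta J)$.

(c) The sum of $w^{(e-x)\setminus S}$, over edges $e\ni x$ and exceptional sets $S\subsetneq e-x$, is $O(h^2G^4)$.

(d) Consider the colors $y$ for which there are edges $e,e'$, not both of size two, with $e\setminus P=\{x,y\}$ and $e'\setminus P=\{x',y\}$. Their total weight is $O(\eta G)$.

*Proof.* (a) Put $Z(R)=\sum_{y\in X_v}\sum_{e\ni y}\nu(y)\mathbf 1[e-y\subseteq R]$. The sets $e-y$ here are disjoint. For each choice $\mathbf j$ of one sample index per list, the corresponding set of samples $A_{\mathbf j}$ is $p$-spread. The blocked measure in $X_v$ is at most $J^r\bar Z$, where $\bar Z$ is the average of $Z(A_{\mathbf j})$ over $\mathbf j$.

Take $b=G^{-100}$. Lemma 5 and Jensen's inequality give $\mathbb E\exp(\bar Z/b)\le\exp(2hG/b)$. So whp the blocked measure is at most $J^r(2hG+bJ)\le\epsilon$. A good active list fails to pick with probability at most $\epsilon^J$.

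(b), (c) Given the data at earlier lists, a color $y$ lies in $P$ with probability at most $p(y)(1+\epsilon+\epsilon^2+\cdots)$. It lies in $P\setminus A$ with probability at most $p(y)(\epsilon+\epsilon^2+\cdots)$. Thus $P$ is $2hw$-spread and $P\setminus A$ is $2\epsilon hw$-spread.

Apply Lemma 5 with $b=\eta$, using $P$ for sets of size at least two and $P\setminus A$ for singletons. The resulting values of $\mu$ are $O(h^2G^4w(X_v))$ in (b) and $O(h^2G^4)$ in (c).

(d) The color $y$ determines $e$ and $e'$, and $e\cap e'=\{y\}$. The nonempty set $S_y=(e\cup e')\setminus\{x,x',y\}$ must lie in $P$. Each color belongs to at most $2r$ such sets. Since one of the two edges has size at least three,
$$w(y)w^{S_y}\le\eta\,(w^{e-x}+w^{e'-x'}).$$
These terms sum to at most $2r\eta G$. Apply Lemma 5. ∎

## 4. Proof of Theorem 1

Let $\mathbf b=(b_1,\dots,b_r)$ be nonnegative, and put $|\mathbf b|=\sum b_\ell$ and $b_{r+1}=0$. A $q$-fold system has *type* $(q,\mathbf b)$ if $D_\ell\le b_\ell q^\ell$ for all $\ell$, and any two colors have at most $\sqrt q$ common neighbors along 2-edges.

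**Lemma 9.** If $q$ is large and $|\mathbf b|\le L$, then a system of type $(q,\mathbf b)$ has a residual system of type $(q',\mathbf b')$, where
$$q'=\lceil(1-hb_1-\zeta)q\rceil,\qquad b'_\ell=(1-\ell h)b_\ell+(\ell+1)hb_{\ell+1}+\zeta G.$$

*Proof.* Run the round of Section 3 with $w=\nu=\eta=1/q$ and $\pi_v=h$. For each color $y$, add an independent equalizing trial that puts a dummy element $y^*$ into $A$ with probability $hb_1-p(\Gamma(y))$. Put $B(y)=X(y)\cup\Gamma(y)\cup\{y^*\}$. Say that $y$ *survives* if $A$ misses $B(y)$.

We have $p(B(y))=h(1+b_1)$. For $y,z$ in distinct lists,
$$p(B(y)\cap B(z))\le(\sqrt q+2)h/q\le q^{-1/2}.$$
Hence $\ell\le r$ colors from distinct lists all survive with probability at most
$$\exp\big(-p(\textstyle\bigcup_yB(y))\big)\le1-\ell h(1+b_1)+O(\zeta).$$

Now take at most $n$ disjoint $\ell$-sets whose union $U$ meets each list at most once. The number that survive entirely is a decreasing function of $A$, with influences $c_s=|\{y\in U:s\in B(y)\}|$. Moreover,
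$$\sum_sp(s)c_s^2=\sum_{y,z\in U}p(B(y)\cap B(z))=O(n+n^2q^{-1/2}).$$
By Lemma 4, whp this number is at most
$$n\big(1-\ell h(1+b_1)+O(\zeta)\big)+O\big(L\sqrt n+Lnq^{-1/4}\big).\tag{4}$$

*Lists.* Count the colors $y\in X_v$ for which $A$ misses $\Gamma(y)\cup\{y^*\}$. The mean is at least $(1-hb_1)q$, the influences are at most 1, and we may take $\sigma^2=q$. Apply Lemma 4 to the negative of this count, and use Lemma 8(b). Whp, if $X_v$ is inactive, it has at least $q'$ surviving unspoiled colors. Keep exactly $q'$ of them.

*Degrees.* A new edge of size $\ell+1$ at $x$ arises in one of three ways.

* It is an old edge whose other colors survive. By (4), whp there are at most $q^\ell\big(b_\ell(1-\ell h-\ell hb_1)+O(\zeta L)\big)$ of these.
* It comes from an edge of size $\ell+2$ that loses one color of $A$. Count the colors of $A$, other than $x$, in such edges at $x$. By Lemma 4, whp there are at most $q^\ell((\ell+1)hb_{\ell+1}+\zeta)$.
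* It comes from an edge that loses an exceptional set. By Lemma 8(c), whp there are at most $\zeta q^\ell$ of these.

Dividing the total by $(q')^\ell=q^\ell(1-\ell hb_1+O(\zeta))$ gives at most $b'_\ell$.

*Codegrees.* Apply (4), with $\ell=1$ and $n=\sqrt q$, to the old common neighbors of two colors. By Lemma 8(d), whp there are $O(G)$ new common neighbors. The total is at most
$$\sqrt q\,(1-h-hb_1+O(\zeta))\le\sqrt q\,(1-hb_1-\zeta)\le\sqrt{q'}.$$
Only pairs of colors with intersecting links need to be considered.

By (LL), all these requirements and Lemma 8(a) hold simultaneously for some outcome. ∎

*Proof of Theorem 1.* Put $c_0=1/(4r+4)$. A system of type $(q,\mathbf b)$ with $|\mathbf b|\le c_0$ is colorable. Indeed, choose a color from each list uniformly and independently. The edges meeting a given list have total probability at most $|\mathbf b|$ of being chosen, so the Local Lemma applies.

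Start with $b_\ell=D_\ell/q^\ell$. Apply Lemma 9 as long as $|\mathbf b|>c_0$, each time recomputing $L,J,G,h,\zeta$ from the current $q$. Put
$$\Psi=\sum_\ell\Big(1+\frac12+\dots+\frac1\ell\Big)b_\ell\le r|\mathbf b|.$$
We claim that the inequality
$$\log q-|\mathbf b|+\frac1{1+\Psi}\ge C_r\tag{5}$$
is preserved. It holds initially. For large $C_r$, it implies that $q$ is large and $|\mathbf b|\le L$, so Lemma 9 applies. One step gives
$$\log q'\ge\log q-hb_1-2\zeta,\qquad|\mathbf b'|=|\mathbf b|-hb_1+r\zeta G,$$
$$\Psi'\le\Psi-h|\mathbf b|+r^2\zeta G\le\Psi-hc_0/2.$$
So $\log q-|\mathbf b|$ falls by $O(hG^{-9})$ at most, while $1/(1+\Psi)$ rises by $\Omega(h/L^2)$. This preserves (5).

Since $q$ never increases, $h$ never decreases. Thus $\Psi$ falls by at least a fixed amount in each step, and the process ends with $|\mathbf b|\le c_0$. ∎

## 5. Proof of Theorem 2

Now $q$ stays fixed. Put
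$$\theta=1/L,\qquad\delta=G^{-200},\qquad\eta=G^{-500}/K,\qquad\Lambda=\log(q\eta h/G)-2.$$
Then $\Lambda\le L-2$, and the hypothesis says that $\lambda(x)\le\Lambda-\log G+2$. In particular, $|\Gamma(x)|\le qL$.

### 5.1 Preparing the system

For $j\in\{3,4\}$, call two distinct colors *$j$-close* if they are joined by at least $G^2$ walks of length $j$ in $\Gamma$. Each color is $j$-close to at most $(qL)^j/G^2$ others.

Call an edge *long* if it has size at least three. For a long edge $e$, let $e_3$ be the set of its colors that are 3-close to another color of $e$. Let $e_4\supseteq e_3$ be the set of those that are 3-close or 4-close to another color of $e$.

* If $|e_3|\ge4$, replace $e$ by a 4-subset of $e_3$.
* Otherwise, if $|e_4|\ge5$, replace $e$ by a 5-subset of $e_4$.

Call the replacements *light*. This operation preserves (S), the graph $\Gamma$, and the hypothesis involving $K$. It suffices to color the new system. By linearity, a color lies in at most $(qL)^3/G^2$ light edges of size four, and at most $2(qL)^4/G^2$ of size five. Hence
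$$\sum_{\text{light }e\ni x}(L/q)^{|e|-1}\le3L^8/G^2\le1.\tag{6}$$

Each long edge $e$ now receives a set $e^*$ of *marked* colors. If $e$ is light, take $e^*=e$. Otherwise choose $e_3\subseteq e^*\subseteq e_4$ with $|e^*|\le3$ and $|e_4\setminus e^*|\le1$. Then:

> **(M)** An unmarked color of $e$ is not 3-close to any color of $e$. Two unmarked colors of $e$ are not 4-close.

For each color $x$, define
$$R_x(\tau)=\tau+\sum_{\substack{e\ni x\\ \text{long, not light}}}q^{1-|e|}\,\tau^{|e^*-x|}\,(1+\theta)^{|(e\setminus e^*)-x|}.$$
This polynomial has nonnegative coefficients and degree at most three.

Finally, for colors $a,x$, define a fixed *witness set* $W(a,x)$. For each $y\in\Gamma(a)-x$ that lies in a long edge with $x$, put one third color of that edge into $W(a,x)$. This set has size at most $qL$ and lies in the link of $x$. Each of its members is chosen for at most $r$ colors $y$.

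### 5.2 The lifetime function

For $t,\alpha,g\ge0$, let $u_*$ be the largest $u\ge0$ with
$$\alpha+gu+R_x(t+u)\le\Lambda,$$
and let $u_*=0$ if there is none. Put $T_x(t,\alpha,g)=(u_*-\theta)_+$.

**Lemma 10.**

(a) If $T_x(t,\alpha,g)>0$, then $\alpha+R_x(t)\le\Lambda$, $\;g\le L^2$, and $t+T_x(t,\alpha,g)\le\Lambda$.

(b) $T_x(t+h,\alpha+hg,g)=(T_x(t,\alpha,g)-h)_+$.

(c) $T_x$ is nonincreasing in $\alpha$ and in $g$. It is convex and $L$-Lipschitz in $g$.

*Proof.* Parts (a), (b) and monotonicity follow from the definition and $R_x(\tau)\ge\tau$.

Put $c=\Lambda-\alpha-R_x(t)$. If $c\le0$, then $T_x=0$ for all $g$. Otherwise write $R_x(t+u)-R_x(t)=a_1u+a_2u^2+a_3u^3$, with $a_1\ge1$ and $a_2,a_3\ge0$. Then $g\mapsto u_*$ is the inverse of
$$u\mapsto c/u-a_1-a_2u-a_3u^2$$
on the interval where this function is nonnegative. On that interval $u\le c\le L$ and $a_3u^3\le c$. So its derivative is at most $-1/L$, and its second derivative $2(c-a_3u^3)/u^3$ is nonnegative. The inverse is therefore convex and $L$-Lipschitz, and so is $(u_*-\theta)_+$. ∎

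### 5.3 The invariants

A *state* at time $t=ih$ consists of a chosen set $I$, a residual system, a number $m_v$ for each remaining list, and numbers $\alpha(x),\beta(x),f(x)\ge0$ for each remaining color. We call $f(x)$ the lifetime of $x$. For $x\in X_v$ put
$$w(x)=\frac{m_v}{q}\exp(\alpha(x)+\beta(x)),\qquad M_v=w(X_v),\qquad U_v=\sum_{x\in X_v}w(x)f(x).$$

From now on, lists, neighborhoods and weights refer to the residual system. An edge is *derived* if its parent is long, and it inherits the marks of its parent. We write $\Gamma(x)$ for the neighbors of $x$ along original 2-edges, and $\Pi(x)$ for its neighbors along derived 2-edges. Put $N(x)=\Gamma(x)\cup\Pi(x)$; the union is disjoint.

For $\tau\in h\mathbb Z\cap[t,L]$, put
$$Q_\tau(x)=\beta(x)+\sum_{\text{derived }e\ni x}w^{e-x}\prod_{y\in e-x}f_e(y),\qquad f_e(y)=\begin{cases}\tau-t&\text{if $y$ is marked in $e$,}\\ f(y)&\text{otherwise.}\end{cases}$$
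Define $Q^+_\tau(x)$ in the same way, but treating all colors as marked.

We maintain the following for all remaining colors and lists, all such $\tau$, and all witness sets $W$.

* **(I1)** $0<f(x)\le T_x(t,\alpha(x),w(\Gamma(x)))$.
* **(I2)** $Q_\tau(x)\le R_x(\tau)+1+i\zeta$ and $Q^+_\tau(x)\le L^{r+1}+1+i\zeta$.
* **(I3)** $1\le m_v\le G/h$, $\;M_v/m_v\le1+i\zeta$, and $U_v/m_v\ge1/m_v+\theta-2h\log m_v-i\zeta$.
* **(I4)** $w(\Pi(x)\cap\Pi(x'))\le i\zeta\delta$ for $x\ne x'$.
* **(I5)** $w(W)\le(i+1)^2G^2$ and $|I\cap W|\le i^3G^3$.

Initially take $I=\varnothing$, $m_v=1$, $\alpha=\beta=0$ and $f=1+\theta$. For $u=1+2\theta$,
$$w(\Gamma(x))u+R_x(u)\le u+u^r\lambda(x)\le\lambda(x)+O(1)\le\Lambda.$$
This gives (I1). Condition (I2) follows from (6) and $\lambda(x)\le L$. The other conditions are immediate.

We only use $i\le L/h$, so $i\zeta\le G^{-9}$. Then (I3) gives
$$U_v\ge\theta m_v/2,\qquad M_v\le2m_v\le2G^{21}.\tag{7}$$
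In particular, every remaining list is nonempty. But by (I1) and Lemma 10(a), no color remains once $t>\Lambda$. **It therefore suffices to advance a state from time $t\le\Lambda$ to time $t+h$.**

Fix such a state. By (I1) and Lemma 10(a), we have $f(x)\le L$, $w(\Gamma(x))\le L^2$ and $\alpha(x)\le\Lambda-R_x(t)$. Taking $\tau=t$ in (I2) gives $\beta(x)\le R_x(t)+2$. Using also $Q_\tau^+$ for some $\tau\ge t+1$, we obtain
$$w(x)\le\eta,\qquad\sum_{e\ni x}w^{e-x}\le G.\tag{8}$$

If $y\in\Gamma(a)\cap\Pi(x)$, then the witness chosen for $y$ lies in $I$. So for all remaining colors $a,x$,
$$w(\Gamma(a)\cap\Pi(x))\le r\eta\,|I\cap W(a,x)|\le\delta^2.\tag{9}$$
Together with (I4) and $K\eta=G^{-500}$, this gives
$$\begin{aligned}w(\Pi(x)\cap N(y))&\le2\delta&&\text{for all }x\ne y,\\ w(N(x)\cap N(y))&\le2\delta&&\text{for }x\ne y\text{ in a common edge.}\end{aligned}\tag{10}$$

### 5.4 The update

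Put $k(x)=w(x)\min(h,f(x))$ and $k_v=k(X_v)$. By (7), $k_v\ge hU_v/L\ge hm_v/(2L^2)$. Run the round of Section 3 with
$$\pi_v=\min(1,k_v),\qquad\nu(x)=k(x)/k_v.$$
Then $p(x)\le k(x)\le hw(x)$ and $\nu(x)\le2L^2\eta$, so (3) holds. Set
$$m'_v=(1+\pi_v)m_v,\qquad\alpha'(x)=\alpha(x)+p(\Gamma(x)),\qquad\beta'(x)=\beta(x)+p(\Pi(x)).$$

Put $B(x)=X(x)\cup N(x)$, and note that $s\in B(x)$ if and only if $x\in B(s)$. Say that $x\in X_v$ *survives* if $A$ misses $B(x)$. Define
$$\chi_x=(1+\pi_v)\exp(p(N(x)))\,\mathbf 1[x\text{ survives}].$$
Then $0\le\chi_x\le3$ and $\mathbb E\chi_x\le1$. A survivor has new weight $w(x)\chi_x$.

To define the new lifetimes, put
$$\hat g(x)=\sum_{y\in\Gamma(x)}w(y)\chi_y,\qquad\hat T(x)=T_x(t+h,\alpha'(x),\hat g(x)).$$
If $x\in X_v$ and $\pi_v=1$, then $x$ cannot survive, and we set $f'(x)=0$.

Otherwise let $\mathbb E_x$ denote expectation given that $x$ survives. The trials remain independent under this conditioning. Let $y\in\Gamma(x)$ lie in the list $X_u$. This list is inactive with conditional probability $(1-\pi_u)/(1-p(y))$. Each $s\in N(y)\setminus(N(x)\cup\{x\})$ is drawn with conditional probability at least $p(s)$. Hence, by (10),
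$$\mathbb E_x\chi_y\le\frac{\exp\big(p(x)+p(N(x)\cap N(y))\big)}{1-p(y)}=1+O(\delta).$$

Thus $\mathbb E_x\hat g(x)\le w(\Gamma(x))+O(\delta G)$. Also $\alpha'(x)\le\alpha(x)+hw(\Gamma(x))$. Jensen's inequality, Lemma 10 and (I1) now give
$$\mathbb E_x\hat T(x)\ge(f(x)-h)_+-O(\delta G^2).$$
So there is a deterministic $\kappa(x)\in[0,1]$ for which $f'(x):=\kappa(x)\hat T(x)$ satisfies
$$(f(x)-h)_+-O(\delta G^2)\le\mathbb E_xf'(x)\le(f(x)-h)_+.\tag{11}$$

Set $I'=I\cup P$. Keep the surviving unspoiled colors with $f'(x)>0$. When all active lists meet $P$, this defines a residual system on the inactive lists. Condition (I1) holds automatically, because the new weighted $\Gamma$-degree of $x$ is at most $\hat g(x)$.

We show that each instance of (I2)–(I5) holds whp. Only nonempty witness sets, and pairs with intersecting links, need to be considered. So there are $q^{O(1)}$ requirements per original list, each determined within bounded distance in the original system. Then (LL) and Lemma 8(a) complete the proof.

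### 5.5 Influence estimates

Put
$$\phi_y(s)=\mathbf 1[s\in B(y)],\qquad\psi_y(s)=\sum_{a\in\Gamma(y)}w(a)\phi_a(s)=w(\Gamma(y)\cap B(s)).$$
Then $\chi_y$ has influences $3\phi_y$. By Lemma 10(c), $f'(y)$ has influences $3L\psi_y$. Hence $\chi_yf'(y)$ has influences $9L(\phi_y+\psi_y)$.

From (S), (8) and (9) we get
$$\sum_sp(s)\phi_y(s)\le2,\qquad\sum_sp(s)\psi_y(s)\le2G,\tag{12}$$
$$0\le\psi_y(s)-w(\Gamma(y)\cap\Gamma(s))\le\eta+\delta^2\le\delta,\tag{13}$$
$$\sum_{s\in X_v}p(s)\big(\phi_y(s)+\psi_y(s)\big)\le3G\eta\qquad\text{if }y\notin X_v.\tag{14}$$
For (14), use that $p(B(a)\cap X_v)\le\eta$ when $a\notin X_v$, and that at most one $a\in\Gamma(y)$ lies in $X_v$.

### 5.6 Verification of (I3)

We may assume $\pi_v<1$ and condition on $X_v$ being inactive. Then $\pi_v=k_v$, so $m'_v\le2m_v\le4L^2/h\le G/h$.

For $x\in X_v$, the conditional mean of $\chi_x/(1+\pi_v)$ is
$$\prod_{s\in N(x)}(1-p(s))\exp(p(s))\in[1-\eta,1].$$
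Put $\hat M=\sum_{x\in X_v}w(x)\chi_x$ and $\hat U=\sum_{x\in X_v}w(x)\chi_xf'(x)$. By (11), their conditional means satisfy
$$\mathbb E\hat M\le(1+\pi_v)M_v,\qquad\mathbb E\hat U\ge(1+\pi_v)\big(U_v-\pi_v-O(\delta G^2M_v)\big).$$

The colors of $X_v$ have disjoint links. So for $s\notin X_v$, both sums have influences
$$c_s=9L\sum_{x\in X_v}w(x)\big(\phi_x(s)+\psi_x(s)\big)\le9L\eta\big(1+w(B(s))\big)\le\delta,$$
by (7) and (8). By (12), $\sum_sp(s)c_s=O(G^{23})$. Lemma 4 shows that whp both sums are within $o(\zeta)$ of their means.

By Lemma 8(b), whp the spoiled colors contribute $o(\zeta m_v)$ to $\hat U$. Therefore
$$M'_v/m'_v\le M_v/m_v+\zeta,\qquad U'_v/m'_v\ge(U_v-\pi_v)/m_v-\zeta.$$
Finally, $\pi_v\le hM_v\le2hm_v$, so
$$\frac{\pi_v}{m_v}=\frac1{m_v}-\frac1{m'_v}+\frac{\pi_v}{m_v}\cdot\frac{\pi_v}{1+\pi_v}\le\frac1{m_v}-\frac1{m'_v}+2h\log\frac{m'_v}{m_v}.$$
This proves (I3) at time $t+h$.

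### 5.7 Verification of (I4) and (I5)

For any set $Y$, the function $Z_Y=\sum_{y\in Y}w(y)\chi_y$ is decreasing. Its mean is at most $w(Y)$, and it has influences $3w(Y\cap B(s))$. By (12),
$$\sum_sp(s)\,w(Y\cap B(s))\le2w(Y).\tag{15}$$

For (I4), take $Y=\Pi(x)\cap\Pi(x')$, so that $w(Y)\le\delta$. By (9), the set $Y\cap(B(s)\setminus\Pi(s))$ has weight at most $2\delta^2$. By (15), this part contributes $O(\delta^3)$ to $\sigma^2$. For the remaining part, (I4) gives
$$\sum_sp(s)\,w(Y\cap\Pi(s))^2=\sum_{y,z\in Y}w(y)w(z)\,p(\Pi(y)\cap\Pi(z))\le\delta^3+\eta\delta.$$
So we may take $\sigma^2=O(\delta^3)$, and whp $Z_Y\le w(Y)+o(\zeta\delta)$ by Lemma 4. By Lemma 8(d), whp the new common neighbors have total new weight $O(\eta G)=o(\zeta\delta)$. This proves (I4).

For (I5), let $Y$ be the set of remaining colors in $W$. It meets each list at most once, so the influences are $O(G)$. By (15), we may take $\sigma^2=O(Gw(W))$. Thus whp $w(W)$ increases by at most
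$$O\big(\sqrt{GJ}\,(i+1)G\big)=o\big((i+1)G^2\big).$$
Since $P$ is $2hw$-spread, Lemma 5 gives $|P\cap W|=O((i+1)^2G^2)$ whp. Both parts of (I5) follow.

### 5.8 Verification of (I2)

Fix $x$ and $\tau\in h\mathbb Z\cap[t+h,L]$. We show that whp $Q'_\tau(x)\le Q_\tau(x)+\zeta$ if $x$ remains. The same proof applies to $Q^+_\tau$, because (M) still holds when all colors are marked.

Below, $e$ ranges over the derived edges containing $x$. For $y\in e-x$, put
$$F_y=\begin{cases}(\tau-t-h)\chi_y&\text{if $y$ is marked in $e$,}\\ f'(y)\chi_y&\text{otherwise.}\end{cases}$$
Then $0\le F_y\le3L$. It has influences $c^y=9L\phi_y$ in the first case, and $c^y=9L(\phi_y+\psi_y)$ in the second. By (11) and $p(y)\le k(y)$,
$$\mathbb EF_y+p(y)/w(y)\le f_e(y).\tag{16}$$

Define
$$Z=\sum_ew^{e-x}\prod_{z\in e-x}F_z+\sum_{e:\,|e|\ge3}\ \sum_{y\in(e-x)\cap A}w^{e-x-y}\prod_{z\in e-x-y}F_z.$$
This bounds the contribution of the edges that lose no color, or a single color of $A$. By Lemma 8(c), whp all other edges contribute $O((3L)^rh^2G^4)=o(\zeta)$. Hence whp, if $x$ remains,
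$$Q'_\tau(x)\le\beta(x)+p(\Pi(x))+Z+o(\zeta).\tag{17}$$

**The mean of $Z$.** Let $y,z\in e-x$ be distinct. We claim that $\langle c^y,c^z\rangle\le\delta G^2$.

By (12) and (14), $\sum_v\bar c^y_v\bar c^z_v=O(L^2G^2\eta)$. Up to symmetry and the factor $81L^2$, the other terms are of three kinds.

* By (10), $\sum_sp(s)\phi_y(s)\phi_z(s)=p(B(y)\cap B(z))=O(\delta)$.

* Suppose $z$ is unmarked. Split $B(y)$ into $X(y)$, $\Pi(y)$ and $\Gamma(y)$. By (13) and (14),
$$\sum_sp(s)\phi_y(s)\psi_z(s)\le O(\delta)+\sum_{a\in\Gamma(z)}w(a)\,p(\Gamma(a)\cap\Pi(y))+\sum_{a\in\Gamma(z)}w(a)\,p(\Gamma(a)\cap\Gamma(y)).$$
The first sum on the right is at most $G\delta^2$, by (9). The second is at most $G^2\eta^2$, because $y$ and $z$ are not 3-close.

* Suppose both are unmarked. By (12) and (13),
$$\sum_sp(s)\psi_y(s)\psi_z(s)\le4G\delta+\sum_sp(s)\,w(\Gamma(y)\cap\Gamma(s))\,w(\Gamma(z)\cap\Gamma(s)).$$
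The last sum is at most $G^2\eta^3$, because $y$ and $z$ are not 4-close.

This proves the claim. By Lemma 7, for every $S\subseteq e-x$,
$$\mathbb E\prod_{z\in S}F_z\le\prod_{z\in S}\mathbb EF_z+\delta G^3.$$

Next let $|e|\ge3$, $y\in e-x$ and $S=e-x-y$. The function $\mathbf 1[y\in A]$ has influences $\mathbf 1[s=y]$. Let $X_u$ be the list of $y$. By Lemma 7, the covariance of $\mathbf 1[y\in A]$ with $\prod_{z\in S}F_z$ is at most
$$(3L)^r\,p(y)\sum_{z\in S}\big(c^z_y+\bar c^z_u\big).$$
Here $\phi_z(y)=0$ by linearity, $\psi_z(y)\le K\eta+\delta$ by (13), and $\bar c^z_u=O(LG\eta)$ by (14). Therefore
$$\mathbb E\Big[\mathbf 1[y\in A]\prod_{z\in S}F_z\Big]\le p(y)\Big(\prod_{z\in S}\mathbb EF_z+2\delta G^3\Big).$$
Summing over the edges, and using (8) and (16), we get
$$\begin{aligned}p(\Pi(x))+\mathbb EZ&\le\sum_ew^{e-x}\prod_{z\in e-x}\Big(\mathbb EF_z+\frac{p(z)}{w(z)}\Big)+O(\delta G^4)\\&\le Q_\tau(x)-\beta(x)+o(\zeta).\end{aligned}\tag{18}$$

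**Concentration of $Z$.** Put $Z^0(A)=Z(A-x)$, which equals $Z$ whenever $x$ survives. Since $\mathbb E[Z^0\mid x\in A]=O(G^2)$, we have $\mathbb EZ^0\le\mathbb EZ+O(\eta G^2)$.

For $z\in e-x$, put
$$\rho(z)=w^{e-x},\qquad\rho_A(z)=w^{e-x}+\sum_{y\in(e-x-z)\cap A}w^{e-x-y}.$$
Put $d(s)=w^{e-x-s}\le\eta$ if $s\in e-x$ and $|e|\ge3$. These functions are zero elsewhere. Adding $x$ to $A$ does not change $Z^0$. Adding $s\ne x$ changes it by at most
$$c_s(A)=G\Big(d(s)+\sum_z\rho_A(z)\big(\phi_z(s)+\psi_z(s)\big)\Big).$$

We check the hypotheses of Lemma 6. We have $\mathbb E\rho_A(z)\le2\rho(z)$ and $\sum_z\rho(z)\le rG$. Also $\rho(z)=w(z)$ on $\Pi(x)$, and $\rho(z)\le\eta w(z)$ elsewhere. So for $s\ne x$, (9), (10) and (13) give
$$\sum_z\rho(z)\phi_z(s)=\rho(B(s))\le\eta+2\delta+\eta G,$$
$$\sum_z\rho(z)\psi_z(s)\le rG\delta+\sum_{a\in\Gamma(s)}w(a)\rho(\Gamma(a))\le rG\delta+G(\delta^2+\eta G).$$
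Thus $\mathbb Ec_s(A)=O(\delta G^2)$. By (8) and (12), $\sum_sp(s)\mathbb Ec_s(A)=O(G^3)$.

The coefficient of a color $y\in e-x$ in $c_s(A)$ is at most $G\eta\sum_{z\in e-x-y}(\phi_z(s)+\psi_z(s))$. Both this quantity and its $p$-weighted sum over $s$ are $O(\eta G^2)$.

Lemma 6 therefore applies with $b=O(\delta G^2)$ and $\Sigma=O(G^3)$. Whp
$$Z^0\le\mathbb EZ+O(G^{-95})=\mathbb EZ+o(\zeta).$$
Together with (17) and (18), this proves (I2) at time $t+h$, and completes the proof of Theorem 2. ∎
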